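\documentclass[11pt, reqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[The Hilbert--Chow crepant resolution conjecture]{A short proof of the Hilbert--Chow crepant resolution conjecture in exceptional classes}
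\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nesterov showed that, for any smooth projective surface and any genus, the exceptional Gromov--Witten series of the Hilbert scheme of points specialise at $q=-1$ to the degree zero invariants of the orbifold symmetric product. We give a short proof of this theorem, and hence of Ruan's conjecture. Both theories are viewed as characteristic classes of families of pointed surfaces. One degeneration of the surface shows that any such class is determined by its values on disjoint unions of affine planes, where the theorem of Pandharipande and Tseng applies.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Fix a smooth complex projective surface $S$ and an integer $n\geq 1$. The singular variety $S^n/\Sigma_n$ is the coarse space of the orbifold $\Sym_n(S)=[S^n/\Sigma_n]$, and the Hilbert scheme $\Hilb_n(S)$ is a crepant resolution of it. The work of Nakajima and Grojnowski \cite{Nak,Gro} provides a graded isometry
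\[
L\colon H^*(\Hilb_n(S))\xrightarrow{\ \sim\ } H^*_{\mathrm{orb}}(\Sym_n(S))
\]
onto the Chen--Ruan cohomology \cite{CR}; it is recalled in Section \ref{classes}. Ruan \cite{Ruan} predicted that $L$ becomes multiplicative once the cup product is corrected by the \emph{exceptional} curves, those contracted in $S^n/\Sigma_n$. Their classes are the multiples $dE$ of a single class $E$, and they are counted with weight $q^d$. Let
\[
R\subset \BC[[q]]
\]
be the ring of expansions of rational functions that are regular at $q=0$ and at $q=-1$.

\begin{theorem}[Nesterov \cite{Nes}]\label{Ruan}
The structure constants of the exceptional quantum product on $H^*(\Hilb_n(S))$ lie in $R$. At $q=-1$, the map $L$ is an isomorphism of graded rings.
\end{theorem}

Surfaces with trivial canonical class were treated in \cite{LS,FG,Uri}, toric surfaces by Cheong \cite{Che}, and simply connected surfaces by Li and Qin \cite{LiQin}. Nesterov obtained the general case from a wall-crossing that connects both spaces to the Fulton--MacPherson compactification. The purpose of this paper is to give a simpler proof.

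\subsection{Generalised crepant resolution conjecture}
Theorem \ref{Ruan} is the three-point genus zero case of a statement about all invariants, of the kind conjectured in \cite{BG}. Write $\langle\,\cdots\rangle^{\sH_n}_{g,d}$ for the genus $g$ Gromov--Witten invariants of $\Hilb_n(S)$ in the class $dE$, and $\langle\,\cdots\rangle^{\sS_n}_{g}$ for the genus $g$, degree zero invariants of $\Sym_n(S)$.

\begin{theorem}[Nesterov {\cite[Theorem 3]{Nes}}]\label{main}
Let $2g-2+k>0$, and let $\lambda_1,\dots,\lambda_k\in H^*(\Hilb_n(S))$. Then the series
\[
\sum_{d\geq 0}\langle\lambda_1,\dots,\lambda_k\rangle^{\sH_n}_{g,d}\,q^d
\]
lies in $R$, and its value at $q=-1$ is $\langle L\lambda_1,\dots,L\lambda_k\rangle^{\sS_n}_g$.
\end{theorem}

Our argument proves this for the Gromov--Witten classes in $H^*(\Mbar_{g,k})$, before integration.

\subsection{Methods}
A Nakajima--Grojnowski class is given by a partition whose parts carry cohomology classes of $S$. We let the parts carry \emph{points} instead. An exceptional curve meeting such a class lies in one fibre of the Hilbert--Chow morphism, so the surface no longer has to be compact. Each of the two theories then assigns a cohomology class on $B$ to every smooth family of surfaces $X\to B$ with sections $x_a$, compatibly with base change.

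The main step, Theorem \ref{detect}, concerns arbitrary assignments of this kind and involves no Gromov--Witten theory. It says that their values on $S$ are determined linearly by their equivariant values on disjoint unions of planes. To prove it, we magnify $S$ by a factor $1/\tau$ around each of the points $x_a$ and let $\tau$ tend to $0$. This gives a $\BC^*$-equivariant family of surfaces over a smooth projective base, the master space. Over a fixed point with $\tau=0$, the surface is a disjoint union of tangent planes and every $x_a$ is one of the origins. Localisation on the base finishes the proof.

As in \cite{Nes}, we use two results from Gromov--Witten theory: the case of $\BC^2$, due to Pandharipande and Tseng \cite{PT}, and the product formula. We need no interpolating moduli spaces or stability conditions, no new properness theorem, and no induction over walls. The normal bundles of the fixed components of the master space are never computed. In return, we do not obtain the explicit formula of \cite{Nes} in terms of Fulton--MacPherson integrals.

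\subsection{Related work}
The plan of reducing to $\BC^2$ through a master space and the product formula is Nesterov's. His master spaces follow Zhou \cite{Zhou}, and the technique goes back to Thaddeus \cite{Tha}. Ours is assembled from deformations to the normal cone \cite[Chapter 5]{Ful}, and its planes resemble the screens of \cite{FM}. Theorem \ref{detect} is in the spirit of the restriction method of Rim\'anyi and Kazarian \cite{Rim,Kaz}, in which a universal class is found by evaluating it on symmetric local models. The locality of exceptional invariants was exploited in a different way by Li and Qin \cite{LiQin}, following J.~Li \cite{JLi}. Lemma \ref{split} is a standard argument, see \cite{Tot}. Lemma \ref{rat} is a version of \cite[Section 9.2]{Nes}, where it is credited to Pandharipande.

\subsection{Conventions}
Varieties are complex and may be disconnected. Cohomology has coefficients in $\BC$, so that a Deligne--Mumford stack has the same cohomology as its coarse space. For a closed subset $K$, we write $H^*_K$ for cohomology with support in $K$. On smooth spaces, Borel--Moore homology is identified with cohomology. The torus $T=(\BC^*)^2$ acts on $\BC^2$ with tangent weights $t_1,t_2$, and $i=\sqrt{-1}$.

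\section{Preliminaries}

\subsection{Families of surfaces}
A \emph{family of surfaces} is a smooth morphism $X\to B$ of relative dimension $2$ between smooth quasi-projective varieties. Its fibres need not be proper or connected. We write $X^m$ for the $m$-th fibre power over $B$ and put $X^{(n)}=X^n/\Sigma_n$.

The two theories are treated together. Let $Y$ be one of
\[
\Hilb_n(X/B),\qquad \Sym_n(X/B)=[X^n/\Sigma_n],
\]
and let $IY$ be its rigidified inertia stack \cite{AGV}. Superscripts $\sH$ and $\sS$ distinguish the two cases when necessary. In the first case $IY=Y$. In the second, $IY$ has one sector for each partition $\mu=(\mu_1,\dots,\mu_\ell)$ of $n$. The coarse space of this sector is $X^\ell/C(\sigma)$, where $\sigma\in\Sigma_n$ has cycle type $\mu$, the group $C(\sigma)$ is its centraliser, and $X^\ell$ is its fixed locus in $X^n$. In both cases $Y$ and $IY$ are smooth over $B$ and have proper maps to $X^{(n)}$, denoted by $\pi$. All these constructions commute with base change.

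\subsection{Nakajima--Grojnowski and orbifold classes}\label{classes}
For a partition $\mu$ of $n$ with $\ell$ parts, consider the closed subset
\[
W_\mu=\Big\{(y,\xi)\in X^\ell\times_B IY \ \Big|\ \pi(\xi)=\sum_a\mu_a y_a\Big\}.
\]
We define a class of even degree
\[
Z_\mu\in H^*_{W_\mu}(X^\ell\times_B IY).
\]
For the Hilbert scheme, $Z_\mu$ is the class of the closure of the open subset $W^\circ_\mu\subset W_\mu$ on which the points $y_a$ are distinct. For the symmetric product, it is the class on the sector $\mu$ given by the $C(\sigma)$-invariant cycle
\[
(-i)^{n-\ell}\sum_{h\in C(\sigma)}[\operatorname{graph}(h)]\qquad\text{on } X^\ell\times_B X^\ell .
\]

\begin{lemma}\label{Zbase}
The classes $Z_\mu$ commute with base change.
\end{lemma}

\begin{proof}
For the symmetric product this is clear, as the graphs are smooth over $B$. Consider the Hilbert scheme. The punctual Hilbert scheme of length $m$ has dimension $m-1$ \cite{Bri}. So the part of $W_\mu$ on which the $y_a$ take exactly $c$ values has dimension $\dim B+2c+(n-c)$, which is largest for $c=\ell$. A class with support in $W_\mu$ and of the same degree as $Z_\mu$ is therefore determined by its restriction to the locus of distinct points. On that locus, analytic coordinates on $X/B$ identify the inclusion of $W^\circ_\mu$, locally, with the product of a fixed inclusion and an open subset of $B$. Hence $[W_\mu^\circ]$ commutes with base change.
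\end{proof}

Let $B$ be a point. Since $W_\mu$ is proper over $IY$, we can set
\[
Z_\mu(\gamma)=\pr_{2*}(\pr_1^*\gamma\cdot Z_\mu)\in H^*(IY),\qquad \gamma\in H^*(X^\ell).
\]
For $X=S$ and $\gamma=\gamma_1\otimes\dots\otimes\gamma_\ell$ we have
\[
Z^{\sH}_\mu(\gamma)=a_{\mu_1}(\gamma_1)\cdots a_{\mu_\ell}(\gamma_\ell)\cdot 1,
\qquad
Z^{\sS}_\mu(\gamma)=(-i)^{n-\ell}\sum_{h\in C(\sigma)}h^*\gamma,
\]
where the $a_m$ are the creation operators of \cite{Nak,Gro}. The first identity follows from the dimension count above: the composite of the Nakajima correspondences has support in $W_\mu$ and equals $[W^\circ_\mu]$ over distinct points. These classes span the two cohomology groups, and the isometry $L$ is
\begin{equation}\label{defL}
L\big(Z^{\sH}_\mu(\gamma)\big)=Z^{\sS}_\mu(\gamma).
\end{equation}
This is the identification used in \cite[Section 2.3]{Nes}.

\subsection{Gromov--Witten classes}
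Fix $g$ and $k$ with $2g-2+k>0$. Let $M_d$ be the stack of $k$-pointed genus $g$ stable maps to the fibres of $\pi\colon Y\to X^{(n)}$. For the Hilbert scheme, $d$ is the degree with respect to the $\pi$-ample line bundle $\det\CO^{[n]}$. For the symmetric product only $d=0$ occurs, and the maps are twisted.\footnote{We do not choose sections of the marked gerbes. This is the usual normalisation, and is equivalent to using the weighted virtual class on the stack with sections \cite[Section 6]{AGV}.} There are morphisms
\[
\ev_j\colon M_d\to IY,\qquad \rho\colon M_d\to B\times\Mbar_{g,k}.
\]
Being contracted by $\pi$ is a numerical condition, so $M_d$ is open in the stack of all stable maps to the fibres of $Y\to B$. It therefore carries the virtual class defined by $T_{Y/B}$. We use three standard facts.
\begin{enumerate}
\item[(M1)] The morphism $M_d\to X^{(n)}$ is proper \cite{AV}.
\item[(M2)] The class $[M_d]^\vir$ commutes with Gysin pull-back along morphisms $B'\to B$ of smooth varieties \cite[Proposition 7.2]{BF}.
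\item[(M3)] The virtual dimension does not depend on $d$, because $\pi$ is crepant.
\end{enumerate}
When $B$ is a point and $X$ is projective, put
\[
\Omega(\lambda_1,\dots,\lambda_k)=\sum_d q^d\,\rho_*\Big(\prod_{j=1}^k\ev_j^*\lambda_j\cap[M_d]^\vir\Big)\in H^*(\Mbar_{g,k})[[q]].
\]
A curve in $\Hilb_n(S)$ has class $dE$ if and only if it is contracted by $\pi$ and has degree $d$. So, for $X=S$, the invariants in Theorem \ref{main} are the integrals of $\Omega^\sH$ and $\Omega^\sS$ over $\Mbar_{g,k}$.

\subsection{The affine plane}
For $X=\BC^2$, the same formula defines $T$-equivariant classes, with $\rho_*$ defined by localisation.

\begin{theorem}[Pandharipande--Tseng \cite{PT}]\label{plane}
Let $X=\BC^2$, and let $\mu^1,\dots,\mu^k$ be partitions of $n$. Then
\[
\Omega^\sH\big(Z^\sH_{\mu^1}(1),\dots,Z^\sH_{\mu^k}(1)\big)
\]
is the expansion in $q$ of an element of $H^*(\Mbar_{g,k})\otimes\BC(t_1,t_2,q)$. This element has no pole along $q=-1$, and its value there is
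\[
\Omega^\sS\big(Z^\sS_{\mu^1}(1),\dots,Z^\sS_{\mu^k}(1)\big).
\]
\end{theorem}

This is \cite[Theorems 4 and 5]{PT} at $u=0$. Those theorems are displayed for integrals, while the comparison in \cite{PT} is made between cohomological field theories. We quote them for classes, as does \cite[Section 9.1]{Nes}. Remark \ref{numerical} shows that the displayed statements alone suffice for Theorems \ref{Ruan} and \ref{main}.

In the notation of \cite{PT}, we have $Z^\sH_\mu(1)=\mathfrak z(\mu)|\mu\rangle$ and $Z^\sS_\mu(1)=(-i)^{n-\ell}\mathfrak z(\mu)|\mu\rangle$, with $\mathfrak z(\mu)=|C(\sigma)|$. The factor used there is $i^{n-\ell}$ in place of $(-i)^{n-\ell}$. This makes no difference. The product of the monodromies at the markings is a product of commutators, so the orbifold class vanishes unless $\sum_j(n-\ell(\mu^j))$ is even.

\subsection{Product formula}
The product formula is due to Behrend \cite{Beh}, and to Andreini, Jiang and Tseng \cite{AJT} for orbifolds. We need the following equivariant case, in which $q$ records the total degree.

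\begin{proposition}\label{product}
Let $(Y_p)_{p\in P}$ be finitely many Hilbert schemes of points of $\BC^2$, or finitely many symmetric products of $\BC^2$. Then, $T^P$-equivariantly,
\[
\Omega^{\prod_p Y_p}\Big(\bigotimes_p\lambda_{1,p},\dots,\bigotimes_p\lambda_{k,p}\Big)=\prod_p\Omega^{Y_p}(\lambda_{1,p},\dots,\lambda_{k,p}).
\]
\end{proposition}

\begin{proof}
It is enough to split off one factor at a time. Let $\Delta$ be the diagonal of $\Mbar_{g,k}$. For two families $V,V'$ of smooth projective varieties over smooth bases, \cite[Section 2.4]{LeeQu} gives
\[
h_*[\Mbar_{g,k}(V\times V')]^\vir=\Delta^!\big([\Mbar_{g,k}(V)]^\vir\times[\Mbar_{g,k}(V')]^\vir\big),
\]
where the stable maps go to the fibres and $h$ is the natural morphism to the fibre product over $\Mbar_{g,k}$. Apply this to finite-dimensional Borel constructions of products of Hilbert schemes of $\p^2$, and restrict to the open loci where all subschemes lie in $\BC^2$. The projection formula gives the claim for Hilbert schemes.

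In the other case, the targets have the form $[V/G]$ for a representation $V$ of a finite group $G$. The torus-fixed twisted maps form the smooth stack $\CK(G)$ of twisted stable maps $f$ to $BG$. The virtual normal bundle is the derived push-forward of $f^*V$ from the universal curve. The morphism
\[
\CK(G\times G')\to\CK(G)\times_{\Mbar_{g,k}}\CK(G')
\]
is proper. It is an isomorphism over smooth curves, where both sides parametrise $G\times G'$-torsors on the punctured curve. All these stacks are flat over $\Mbar_{g,k}$ \cite[Section 3]{ACV}, so the fundamental class pushes forward to $\Delta^!([\CK(G)]\times[\CK(G')])$. The two summands of the virtual normal bundle and the two factors of each insertion are pulled back from $\CK(G)$ and $\CK(G')$. We conclude again by the projection formula.
\end{proof}

\section{Master space}

\subsection{Characteristic classes}
Fix a finite set $A$. A \emph{pointed family} $(X,x)$ is a family of surfaces $X\to B$ with sections $x_a$, $a\in A$. The sections are allowed to meet.

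\begin{definition}
A \emph{characteristic class} of degree $r$ assigns to every pointed family a class $\alpha(X,x)\in H^r(B)$, compatibly with isomorphisms and base change.
\end{definition}

Such a class extends to equivariant cohomology. If a torus $G$ acts on a pointed family, take $U=(\BC^m\setminus 0)^{\dim G}$ with $m>r$, and evaluate $\alpha$ on the pointed family $X\times_G U\to B\times_G U$. The result lies in $H^r(B\times_G U)=H^r_G(B)$. By base change, it is independent of $m$, commutes with equivariant base change, and lifts the ordinary class.

We single out two kinds of values of $\alpha$. The first is its value on the family $S\times S^A\to S^A$ with the tautological sections,
\[
\alpha_S\in H^r(S^A).
\]
For the second, let $P$ be a partition of the set $A$ into nonempty blocks. Let $\BC^2_P$ be the disjoint union of one plane for each block $p\in P$, and let $x_a$ be the origin of the plane of the block containing $a$. The torus $T^P$ acts on this pointed surface, and we obtain a polynomial
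\[
\alpha_P\in H^r_{T^P}(\pt)\subset\BC[t_{p,1},t_{p,2}:p\in P].
\]

\begin{theorem}\label{detect}
There is a degree-preserving linear map
\[
\Phi_S\colon\bigoplus_P H^*_{T^P}(\pt)\to H^*(S^A)
\]
such that $\alpha_S=\Phi_S\big((\alpha_P)_P\big)$ for every characteristic class $\alpha$.
\end{theorem}

The rest of this section proves the theorem. Say that a pointed family is \emph{linear of type $P$} if it is a disjoint union of rank $2$ vector bundles $V_p$, $p\in P$, and $x_a$ is the zero section of $V_p$ for $a\in p$.

\begin{lemma}\label{split}
If $\alpha_P=0$, then $\alpha$ vanishes on all linear families of type $P$. The same holds equivariantly, for a torus acting linearly on the bundles $V_p$.
\end{lemma}

\begin{proof}
Pull back to the fibre product of the $\p(V_p)$, and then to an affine space bundle over it whose total space is affine \cite{Jou}. Both steps are injective on cohomology. Now each $V_p$ is a sum of two line bundles, and every line bundle is a pull-back of the tautological bundle on a projective space. So the family is pulled back from $\BC^2_P\times_{T^P}U\to U/T^P$ for large $m$, on which $\alpha$ vanishes. The second claim follows, since the Borel construction of a linear family is linear.
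\end{proof}

\subsection{Construction of the master space}
Let $\BC^*$ act on $S^A\times\p^1$ by scaling the coordinate $\tau$ of $\p^1$. For $a\neq a'$, let $\Delta_{aa'}\subset S^A$ be the corresponding diagonal. Apply equivariant principalisation \cite[Theorem 3.35 and Proposition 3.9.1]{Kol} to the product of the ideals of the subvarieties $\Delta_{aa'}\times\{0\}$. It gives a smooth projective $\BC^*$-variety $\BB$, the \emph{master space}, and an equivariant birational morphism
\[
(s,\tau)\colon\BB\to S^A\times\p^1 .
\]
This morphism is an isomorphism away from $\tau=0$, and the ideal of $\Delta_{aa'}\times\{0\}$ generates an invertible ideal $\CJ_{aa'}$ on $\BB$. Let $\BB_0$ and $\BB_\infty=S^A$ be the scheme-theoretic fibres of $\tau$ over $0$ and $\infty$.

For $a\in A$, let $\CI_a$ be the ideal in $S\times\BB$ of the graph of $s_a|_{\BB_0}$. Near a point of this graph it is generated by the regular sequence $\tau,u_1,u_2$, where
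\[
u_\nu(y,b)=v_\nu(y)-v_\nu(s_a(b))
\]
for local coordinates $v_1,v_2$ on $S$. In the blow-up of $\CI_a$, let $D_a$ be the open subset on which $\CI_a$ and the ideal of $\BB_0$ generate the same ideal. Away from $\BB_0$ it is the trivial family with fibre $S$. Near its points over $\BB_0$ it is given by
\begin{equation}\label{chart}
\{u_1=\tau w_1,\ u_2=\tau w_2\}\subset S\times\BB\times\BC^2 .
\end{equation}
These equations show the following.
\begin{itemize}
\item The morphism $D_a\to\BB$ is smooth of relative dimension $2$.
\item The graph of $s_a$ lifts to an equivariant section $x_a=\{w=0\}$.
\item Over $\BB_0$, the family $D_a$ is the vector bundle $s_a^*T_S$, with zero section $x_a$. An element $z\in\BC^*$ multiplies the fibre coordinates $w$ by $z^{-1}$.
\end{itemize}

\begin{lemma}\label{glue}
There is a $\BC^*$-equivariant pointed family $(\BX,x)$ over $\BB$ in which the $D_a$ are invariant open subsets covering $\BX$. Its restriction to $\BB_\infty$ is $S\times S^A$ with the tautological sections.
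\end{lemma}

\begin{proof}
Let $\overline\BX$ be the blow-up of $S\times\BB$ in $\prod_a\CI_a$, a projective $\BC^*$-variety. For each $a$, it is obtained from the blow-up of $\CI_a$ by blowing up the ideal generated by $\prod_{a'\neq a}\CI_{a'}$. We claim that this second step does not change $D_a$.

On $S\times\BB$ we have $\CI_a+\CI_{a'}=\CI_a+\CJ_{aa'}$, as both sides define the subscheme $\{\tau=0,\ y=s_a=s_{a'}\}$. On $D_a$, the ideal $\CI_a$ becomes the ideal of $\BB_0$, which is contained in both $\CI_{a'}$ and $\CJ_{aa'}$. Hence
\[
\CI_{a'}\CO_{D_a}=\CJ_{aa'}\CO_{D_a}.
\]
This ideal is invertible because $D_a$ is flat over $\BB$, which proves the claim. Thus each $D_a$ is open in $\overline\BX$, and we take $\BX=\bigcup_a D_a$.
\end{proof}

\subsection{Fixed components}
The fixed locus of $\BB$ is smooth. It consists of $\BB_\infty$ and of components contained in $\BB_0$.

\begin{lemma}\label{fixed}
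Over a connected component $F\subset\BB_0$ of the fixed locus, the family $(\BX,x)$ is linear, and $\BC^*$ acts on it linearly.
\end{lemma}

\begin{proof}
Let $b\in F$. Every point $y$ of the plane $D_{a,b}$ satisfies $\lim_{z\to\infty}z\cdot y=x_a(b)$. Conversely, a point of $\BX_b$ with this limit lies in $D_{a,b}$, because $D_{a,b}$ is an invariant open neighbourhood of $x_a(b)$. Limits are unique, since $\BX$ is separated. So the planes $D_{a,b}$ and $D_{a',b}$ coincide if $x_a(b)=x_{a'}(b)$, and are disjoint otherwise.

On $F$, the closed condition $x_a(b)=x_{a'}(b)$ is therefore equivalent to the open condition $x_a(b)\in D_{a'}$. It holds either everywhere or nowhere, and so defines a partition $P$ of $A$. Choosing one $a$ from each block exhibits $\BX|_F$ as the disjoint union of the vector bundles $D_a|_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{detect}]
Characteristic classes of a given degree form a vector space. By linear algebra, it suffices to show that $\alpha_S=0$ whenever all $\alpha_P$ vanish. Consider the class
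\[
[\BB_0]\cdot\alpha(\BX,x)\in H^*_{\BC^*}(\BB).
\]
The first factor vanishes on $\BB_\infty$. The second vanishes on all other fixed components, by Lemmas \ref{split} and \ref{fixed}. For a smooth projective variety, restriction of equivariant cohomology to the fixed locus is injective \cite{AB,Kir}, so the class is zero. In ordinary cohomology $[\BB_0]=[\BB_\infty]$, and pushing forward to $S^A$ gives
\[
\alpha_S=s_*\big([\BB_\infty]\cdot\alpha(\BX,x)\big)=0.\qedhere
\]
\end{proof}

\section{Gromov--Witten classes of pointed families}

\subsection{Point insertions}
Assume $k\geq 1$, and fix partitions $\mu^1,\dots,\mu^k$ of $n$. Let $A_j$ be the set indexing the parts of $\mu^j$, and put
\[
A=A_1\sqcup\dots\sqcup A_k .
\]
For a pointed family $(X,x)$, the sections indexed by $A_j$ form a section $x^j$ of $X^{A_j}\to B$. Define
\[
\theta_j=(x^j\times\mathrm{id})^*Z_{\mu^j}\in H^*_{K_j}(IY),
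\]
where $K_j$ is the preimage under $\pi$ of the section $\sum_{a\in A_j}\mu^j_a x_a$ of $X^{(n)}\to B$. Both $K_j$ and, by (M1), $\ev_j^{-1}(K_j)$ are proper over $B$. We can therefore set
\[
\alpha(X,x)=\sum_d q^d\,\rho_*\Big(\prod_{j=1}^k\ev_j^*\theta_j\cap[M_d]^\vir\Big)\in H^*(B\times\Mbar_{g,k})[[q]],
\]
with the cap product taken in the Borel--Moore homology of $\ev_1^{-1}(K_1)$. This defines $\alpha^\sH$ and $\alpha^\sS$. By (M3), the coefficients of all powers of $q$ have the same cohomological degree.

\begin{lemma}\label{char}
The class $\alpha(X,x)$ commutes with base change. Thus its coefficients, with respect to the powers of $q$ and a homogeneous basis of $H^*(\Mbar_{g,k})$, are characteristic classes.
\end{lemma}

\begin{proof}
Let $(IY)^k$ be the fibre power over $B$. By (M1), the evaluation and stabilisation maps give a proper morphism $e\colon M_d\to (IY)^k\times\Mbar_{g,k}$. The target is smooth. The cohomology class $e_*[M_d]^\vir$ commutes with base change by (M2), since Gysin pull-back commutes with proper push-forward. By the projection formula, the coefficient of $q^d$ in $\alpha(X,x)$ is the integral of
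\[
\prod_j\pr_j^*\theta_j\cdot e_*[M_d]^\vir
\]
along the fibres of the submersion $(IY)^k\to B$. The support of $\prod_j\pr_j^*\theta_j$ is proper over $B$, and fibre integration with proper supports commutes with base change. So do the $\theta_j$, by Lemma \ref{Zbase}.
\end{proof}

\subsection{Values on the surface and on planes}

\begin{lemma}\label{onS}
In either theory, for $X=S$ and $\gamma^j\in H^*(S^{A_j})$, we have
\[
\Omega\big(Z_{\mu^1}(\gamma^1),\dots,Z_{\mu^k}(\gamma^k)\big)=\int_{S^A}(\gamma^1\otimes\dots\otimes\gamma^k)\cdot\alpha_S .
\]
\end{lemma}

\begin{proof}
The stack of maps of the family $S\times S^A\to S^A$ is the product of $S^A$ with the stack of maps of $S$, and it has the product virtual class. The class $\theta_j$ is the pull-back of the class $Z_{\mu^j}$ of $S$. Integrating over $S^A$ first turns the right-hand side into the left-hand side. No signs appear, because the $Z_{\mu^j}$ have even degree.
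\end{proof}

Let $P$ be a partition of $A$. For a block $p$, let $\mu^{j,p}$ be the partition formed by the parts of $\mu^j$ indexed by $A_j\cap p$. Call $P$ \emph{balanced} if, for every $p$, the size of $\mu^{j,p}$ is independent of $j$.

\begin{lemma}\label{onP}
In either theory, $\alpha_P=0$ unless $P$ is balanced. If $P$ is balanced, then
\[
\alpha_P=\prod_{p\in P}(t_{p,1}t_{p,2})^{|p|}\;\Omega\big(Z_{\mu^{1,p}}(1),\dots,Z_{\mu^{k,p}}(1)\big),
\]
where the factor indexed by $p$ is computed for $\BC^2$ with weights $t_{p,1},t_{p,2}$.
\end{lemma}

\begin{proof}
Equivariant virtual classes are defined by the Borel construction, so $\alpha_P$ is the $T^P$-equivariant Gromov--Witten class of $\BC^2_P$ with insertions $\theta_j$. As the support is proper, the push-forward agrees with the one defined by localisation.

Write $Y_m$ for the Hilbert scheme or the symmetric product of $m$ points of $\BC^2$. For $X=\BC^2_P$ we have
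\[
Y=\coprod_{\sum n_p=n}\ \prod_{p\in P}Y_{n_p}.
\]
Over the component of $X^{A_j}$ containing $x^j$, the class $Z_{\mu^j}$ is the exterior product of the classes $Z_{\mu^{j,p}}$. For the Hilbert scheme, this holds because $W^\circ_{\mu^j}$ is a product there. For the symmetric product, it holds because the stabiliser of that component in $C(\sigma)$ is the product of the centralisers attached to the $\mu^{j,p}$. The origin of the $p$-th plane has equivariant class $t_{p,1}t_{p,2}$. After forgetting supports, we therefore obtain
\[
\theta_j=\bigotimes_{p\in P}(t_{p,1}t_{p,2})^{|A_j\cap p|}\,Z_{\mu^{j,p}}(1)
\]
on the component of $Y$ with $n_p=|\mu^{j,p}|$, and $\theta_j=0$ on the others. A connected curve maps to a single component, which gives the first claim. The second is now Proposition \ref{product}.
\end{proof}

\section{Proof of Theorems \ref{Ruan} and \ref{main}}

\subsection{Rationality}

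\begin{lemma}\label{rat}
For every $P$, the class $\alpha^\sH_P$ lies in $H^*_{T^P}(\pt)\otimes H^*(\Mbar_{g,k})\otimes R$, and its value at $q=-1$ is $\alpha^\sS_P$.
\end{lemma}

\begin{proof}
Write $t$ for the collection of all weights. By Lemma \ref{onP} and Theorem \ref{plane}, the class $\alpha^\sH_P$ is rational in $(t,q)$, with a denominator $Q(t,q)$ such that $Q(t,-1)$ is not identically zero. Its value at $q=-1$ is $\alpha^\sS_P$.

By construction, $\alpha_P^\sH$ is also a power series in $q$ whose coefficients are polynomials in $t$ of bounded degree. So it is a finite sum $\sum_m t^m f_m(q)$ with $f_m\in H^*(\Mbar_{g,k})[[q]]$. At each complex point $t$ with $Q(t,-1)\neq0$, this sum lies in $H^*(\Mbar_{g,k})\otimes R$. Such points are Zariski dense, so each $f_m$ is a linear combination of finitely many of these specialisations.
\end{proof}

\subsection{Proof}
Suppose first that $k\geq1$. By Lemma \ref{char}, we may apply Theorem \ref{detect} to each coefficient of $\alpha^\sH$ and $\alpha^\sS$. This gives
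\[
\alpha^\sH_S=\Phi_S\big((\alpha^\sH_P)_P\big),\qquad \alpha^\sS_S=\Phi_S\big((\alpha^\sS_P)_P\big),
\]
with the same linear map $\Phi_S$, which does not involve $q$. By Lemma \ref{rat}, the class $\alpha_S^\sH$ has coefficients in $R$, and its value at $q=-1$ is $\alpha^\sS_S$. Lemma \ref{onS} and \eqref{defL} now show that
\begin{align*}
\Omega^\sH(\lambda_1,\dots,\lambda_k)&\in H^*(\Mbar_{g,k})\otimes R,\\
\Omega^\sH(\lambda_1,\dots,\lambda_k)\big|_{q=-1}&=\Omega^\sS(L\lambda_1,\dots,L\lambda_k)
\end{align*}
for $\lambda_j=Z^\sH_{\mu^j}(\gamma^j)$. These classes span, so both statements hold for all $\lambda_j$.

The case $k=0$ follows from the case $k=1$ with $\lambda_1=1$. Indeed, $L1=1$, and in both theories $\Omega(1)$ is the image of the class without insertions under the injective map $H^*(\Mbar_g)\to H^*(\Mbar_{g,1})$.

Integration over $\Mbar_{g,k}$ proves Theorem \ref{main}. Both products in Theorem \ref{Ruan} are defined by the pairing and the invariants with $(g,k)=(0,3)$. As $L$ is a graded isometry, that theorem follows too. \qed

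\begin{remark}\label{numerical}
For Theorems \ref{Ruan} and \ref{main}, it is enough to know Theorem \ref{plane} after integration over $\Mbar_{g,k}$.

For $g\leq1$, the even cohomology of $\Mbar_{g,k}$ is spanned by the classes of strata \cite{Keel,Pet}. The classes in Theorem \ref{plane} are even, so their coordinates are fixed linear combinations of their integrals over strata. By the splitting axiom, these integrals are the same polynomials, in both theories, in the numerical invariants and the inverse pairing. Hence the numerical statement implies Theorem \ref{plane} for $g\leq 1$.

For $g\geq2$, Theorem \ref{main} can be checked directly. If $n=1$, both spaces are $S$. If $n\geq2$, a nonzero invariant with homogeneous insertions requires their complex (orbifold) degrees to add up to $(2n-3)(1-g)+k<k$. So $k\geq1$, and some insertion has real degree at most $1$. It then has the form $Z_{(1^n)}(\gamma)$, and is pulled back from $S^n/\Sigma_n$. The integrand and the virtual class are thus pulled back along the map forgetting this untwisted marking, and the invariant vanishes in both theories.
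\end{remark}

\begin{thebibliography}{99}

\bibitem{ACV} D.~Abramovich, A.~Corti, and A.~Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003).

\bibitem{AGV} D.~Abramovich, T.~Graber, and A.~Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. \textbf{130} (2008).

\bibitem{AV} D.~Abramovich and A.~Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. \textbf{15} (2002).

\bibitem{AJT} E.~Andreini, Y.~Jiang, and H.-H.~Tseng, \emph{Gromov--Witten theory of product stacks}, Comm. Anal. Geom. \textbf{24} (2016).

\bibitem{AB} M.~Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984).

\bibitem{Beh} K.~Behrend, \emph{The product formula for Gromov--Witten invariants}, J. Algebraic Geom. \textbf{8} (1999).

\bibitem{BF} K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997).

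\bibitem{Bri} J.~Brian\c{c}on, \emph{Description de $\mathrm{Hilb}^n\,\BC\{x,y\}$}, Invent. Math. \textbf{41} (1977).

\bibitem{BG} J.~Bryan and T.~Graber, \emph{The crepant resolution conjecture}, Algebraic geometry, Seattle 2005, Proc. Sympos. Pure Math. \textbf{80}, 2009.

\bibitem{CR} W.~Chen and Y.~Ruan, \emph{A new cohomology theory of orbifold}, Comm. Math. Phys. \textbf{248} (2004).

\bibitem{Che} W.~K.~Cheong, \emph{Strengthening the cohomological crepant resolution conjecture for Hilbert--Chow morphisms}, Math. Ann. \textbf{356} (2013).

\bibitem{FG} B.~Fantechi and L.~G\"ottsche, \emph{Orbifold cohomology for global quotients}, Duke Math. J. \textbf{117} (2003).

\bibitem{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{FM} W.~Fulton and R.~MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. \textbf{139} (1994).

\bibitem{Gro} I.~Grojnowski, \emph{Instantons and affine algebras I: the Hilbert scheme and vertex operators}, Math. Res. Lett. \textbf{3} (1996).

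\bibitem{Jou} J.-P.~Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, Lecture Notes in Math. \textbf{341}, Springer, 1973.

\bibitem{Kaz} M.~Kazarian, \emph{Multisingularities, cobordisms, and enumerative geometry}, Russian Math. Surveys \textbf{58} (2003).

\bibitem{Keel} S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992).

\bibitem{Kir} F.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton Univ. Press, 1984.

\bibitem{Kol} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. \textbf{166}, Princeton Univ. Press, 2007.

\bibitem{LeeQu} Y.-P.~Lee and F.~Qu, \emph{A product formula for log Gromov--Witten invariants}, J. Math. Soc. Japan \textbf{70} (2018); arXiv:1701.04527.

\bibitem{LS} M.~Lehn and C.~Sorger, \emph{The cup product of Hilbert schemes for $K3$ surfaces}, Invent. Math. \textbf{152} (2003).

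\bibitem{JLi} J.~Li, \emph{Zero dimensional Donaldson--Thomas invariants of threefolds}, Geom. Topol. \textbf{10} (2006).

\bibitem{LiQin} W.-P.~Li and Z.~Qin, \emph{The cohomological crepant resolution conjecture for the Hilbert--Chow morphisms}, J. Differential Geom. \textbf{104} (2016); arXiv:1201.3094.

\bibitem{Nak} H.~Nakajima, \emph{Heisenberg algebra and Hilbert schemes of points on projective surfaces}, Ann. of Math. \textbf{145} (1997).

\bibitem{Nes} D.~Nesterov, \emph{On the Hilbert--Chow crepant resolution conjecture}, arXiv:2601.03036.

\bibitem{PT} R.~Pandharipande and H.-H.~Tseng, \emph{Higher genus Gromov--Witten theory of $\mathsf{Hilb}^n(\BC^2)$ and CohFTs associated to local curves}, Forum Math. Pi \textbf{7} (2019); arXiv:1707.01406.

\bibitem{Pet} D.~Petersen, \emph{The structure of the tautological ring in genus one}, Duke Math. J. \textbf{163} (2014).

\bibitem{Rim} R.~Rim\'anyi, \emph{Thom polynomials, symmetries and incidences of singularities}, Invent. Math. \textbf{143} (2001).

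\bibitem{Ruan} Y.~Ruan, \emph{The cohomology ring of crepant resolutions of orbifolds}, Contemp. Math. \textbf{403}, 2006.

\bibitem{Tha} M.~Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem{Tot} B.~Totaro, \emph{The Chow ring of a classifying space}, Algebraic $K$-theory, Proc. Sympos. Pure Math. \textbf{67}, 1999.

\bibitem{Uri} B.~Uribe, \emph{Orbifold cohomology of the symmetric product}, Comm. Anal. Geom. \textbf{13} (2005).

\bibitem{Zhou} Y.~Zhou, \emph{Quasimap wall-crossing for GIT quotients}, Invent. Math. \textbf{227} (2022).

\end{thebibliography}

\end{document}
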